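\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}

\newcommand{\oC}{\mathbb{C}}
\newcommand{\oZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ga}{\hat{\mathfrak{g}}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Fock}{\mathfrak{F}}
\newcommand{\modV}{\mathfrak{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\vac}{|0\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tr}{Tr}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

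\title[Cohomology of the Feigin--Tipunin bundles]{%
Cohomology of the Feigin--Tipunin bundles\\
{\tiny A proof by induction on $p$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the Feigin--Tipunin bundles on the flag manifold have no higher cohomology and that their global sections embed into a fiber. The proof covers every simply-laced Lie algebra, every $p$ and every irreducible lattice module, with no restriction to the fundamental alcove.
\end{abstract}

\maketitle

\section{Introduction}

Feigin and Tipunin~\cite{FT} constructed higher rank analogues of the $(1,p)$ logarithmic models from bundles on a flag manifold. Let $G$ be a simply-laced group and $B$ a Borel subgroup. Screening operators define an action of $B$ on each irreducible module $\modV_\lambda$ of the lattice vertex algebra of the root lattice rescaled by $\sqrt p$. This gives a bundle $\xi_\lambda=G\times_B\modV_\lambda$. Their main theorem \cite[Theorem~4.4]{FT} states that, for all $p\geq2$ and all $\lambda$,
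\begin{equation}\label{eq:FT}
 H^n(\xi_\lambda)=0\quad(n>0),\qquad H^0(\xi_\lambda)\hookrightarrow\modV_\lambda ,
\end{equation}
where the second map is evaluation at any point.

The argument sketched in~\cite{FT} reflects $\lambda$ along a reduced word for the longest element of the Weyl group. Each reflection uses the rank one Felder complex, and thus the short screenings and the structure of modules over the triplet algebra~\cite{NT}. Sugimoto~\cite{Su} carried this out. He proved the embedding for all $\lambda$, and the vanishing for $\lambda$ in the closed fundamental alcove. For the vacuum module this requires $p\geq h-1$, where $h$ is the Coxeter number. The axiomatic treatment of Li and Sugimoto~\cite{LS} has the same restriction. We know of no earlier proof of~\eqref{eq:FT} in full.

We prove~\eqref{eq:FT} by induction on $p$. For $p=1$ the lattice module is a $G$-module twisted by a character, and the Borel--Weil--Bott theorem applies. The induction step uses a direct sum $\WW_p$ of Wakimoto modules of level $1/p-h$, on which $B$ commutes with the affine algebra $\ga$. It has two parts.
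\begin{enumerate}
\item The top nonzero cohomology of $\WW_p$ contains a $\ga$-singular vector of dominant weight. The Casimir operator traces this vector to a dominant line bundle, so it lies in degree zero.
\item Every lattice module for $p+1$ is a direct summand of a $B$-module that has a left resolution by direct sums of copies of $\WW_p$.
\end{enumerate}
Short screenings, the Felder complex, the representation theory of $W$-algebras and reduced words do not appear. Besides basic facts on lattice vertex algebras and on $G/B$, we quote only the formulas of the Frenkel--Kac and Wakimoto realizations. No result of~\cite{FT} or~\cite{Su} is assumed.

Several ideas come from earlier work. For $\g=\mathfrak{sl}_2$, the bundle with fiber $\WW_p$ was studied by Creutzig, Nakatsuka and Sugimoto~\cite{CNS}. The shift $p\mapsto p+1$ is that of the coset construction~\cite{GKO}. Lemma~\ref{lem:gauge} is an explicit form of the change of variables that Arakawa, Creutzig and Linshaw~\cite{ACL}, following~\cite{Ar}, used to identify the coset screenings at generic level. The comparison of Casimir eigenvalues goes back to Kostant~\cite{Ko}. The idea of using the affine algebra was suggested by the work of Arakawa and Frenkel~\cite{AF}, who obtain Fock resolutions at irrational level by Drinfeld--Sokolov reduction. Here ordinary coinvariants replace the semi-infinite cohomology of those papers.

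Section~\ref{sec:prelim} fixes the notation and states the quoted facts. Section~\ref{sec:screenings} defines the actions of $B$. The theorem is proved in Section~\ref{sec:cohom}, and the character formula is deduced from it in Section~\ref{sec:char}.

\section{Preliminaries}\label{sec:prelim}

Let $\g=\n_-\oplus\h\oplus\n$ be a simply-laced Lie algebra of rank $\ell$. All objects in~\eqref{eq:FT} factor over the simple ideals of $\g$, so by the K\"unneth formula we may assume that $\g$ is simple. Let $G$ be the simply connected group, and let $N\subset B$ and $B_-$ correspond to $\n$, $\bb=\h\oplus\n$ and $\bb_-=\h\oplus\n_-$. We write $\Gamma$ and $\Gamma^\vee$ for the root and weight lattices, $\alpha_i$ and $\omega_i$ for the simple roots and fundamental weights, and $c_{ij}=(\alpha_i,\alpha_j)$ for the Cartan matrix. Put $\rho=\sum\omega_i$. The \emph{height} of $\mu$ is $(\mu,\rho)$. We fix Chevalley generators $\sE_i,\sH_i,\sF_i$ and root vectors $\sE_\alpha$, $\alpha>0$, with $\sE_{\alpha_i}=\sE_i$.

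\subsection{Bundles}
For a rational $B$-module $M$, put $H^n(M)=H^n(G/B,G\times_BM)$. We call $M$ \emph{acyclic} if $H^n(M)=0$ for $n>0$. The functor $H^n$ commutes with direct sums and is zero for $n>\dim G/B$. Let $\oC_\mu$ be the one-dimensional $B$-module of weight $\mu$, let $P_i\supset B$ be the $i$-th minimal parabolic subgroup, and let $B_i$ be the intersection of $B$ with the $i$-th $SL_2$. We use the following standard facts~\cite{Ja}.
\begin{itemize}
\item[(B1)] If $E$ is a $G$-module and $\nu+\rho$ is dominant, then $E\otimes\oC_{-\nu}$ is acyclic (Borel--Weil--Bott).
\item[(B2)] The spaces $H^n(P_i/B,M)$ depend only on the restriction of $M$ to $B_i$. If they all vanish, then so do all $H^n(M)$ (Leray).
\item[(B3)] On $P_i/B\cong\mathbb P^1$, the module $\oC_{\omega_i}$ gives $\mathcal O(-1)$, and $\oC_{\alpha_i}$ gives the canonical bundle.
\end{itemize}

\subsection{Lattice modules}
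Let $J_\alpha(z)=\sum J_{\alpha,n}z^{-n-1}$, $\alpha\in\h^*$, be free bosons, with $[J_{\alpha,m},J_{\beta,n}]=m(\alpha,\beta)\delta_{m+n,0}$, and put $J_i=J_{\alpha_i}$. Let $\Fock_\gamma$ be the Fock module on which $J_{\alpha,0}=(\alpha,\gamma)$. For an integer $p\geq1$ and $\nu\in\Gamma^\vee$, set
\begin{equation}\label{eq:V}
 V_p(\nu)=\bigoplus_{\beta\in\Gamma^\vee}\Fock_{\sqrt p\,\beta+\nu/\sqrt p},\qquad V_p=V_p(0).
\end{equation}
This is a module over the lattice vertex algebra of $\sqrt p\,\Gamma$. The vertex operator of $\sqrt p\,\alpha_i$ maps the summand $\beta$ to the summand $\beta+\alpha_i$ by
\begin{gather}
 X_i(z)=\epsilon(\alpha_i,\beta)^p\,z^{(\alpha_i,\,p\beta+\nu)}\,Y_i(z),\label{eq:X}\\
 Y_i(z)=\exp\Bigl(\sqrt p\sum_{n>0}\frac{J_{i,-n}}{n}z^n\Bigr)
        \exp\Bigl(-\sqrt p\sum_{n>0}\frac{J_{i,n}}{n}z^{-n}\Bigr).\notag
\end{gather}
Here $\epsilon\colon\Gamma\times\Gamma^\vee\to\oC^\times$ is a bimultiplicative extension of the usual sign cocycle of $\Gamma$. Define a grading on $V_p$ by
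\[
 D=\tfrac p2(\beta,\beta-2\rho)+\text{oscillator degree}.
\]
By~\eqref{eq:X}, the operator $\Res z^mX_i(z)$ lowers $D$ by $m+1$.

The irreducible modules of the lattice vertex algebra are the parts $\modV_\lambda$ of $V_p(\nu)$ in which $\beta$ runs over one coset $\omega+\Gamma$. They are labelled by
\begin{equation}\label{eq:lambda}
 \lambda=\sqrt p\,\omega+\nu/\sqrt p,\qquad 0\leq(\nu,\alpha_i)\leq p-1 .
\end{equation}

By the Frenkel--Kac construction~\cite{FK}, $V_1$ is an integrable $\ga$-module of level one. We denote its currents by $u^\circ(z)$, $u\in\g$, so that $\sE_i^\circ(z)=X_i(z)$ and $\sH_i^\circ(z)=J_i(z)$.

\subsection{Wakimoto modules}
Write a point of $N$ as $x=e^{-\mathbf y}$, where $\mathbf y=\sum_{\alpha>0}y_\alpha\sE_\alpha$. The action of $G$ on $G/B_-\supset N$ and the right action of $N$ on itself give vector fields
\[
 (\xi_u\phi)(x)=\tfrac{d}{dt}\phi(e^{-tu}x)\big|_{t=0}\quad(u\in\g),\qquad
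 (\xi^R_u\phi)(x)=\tfrac{d}{dt}\phi(xe^{tu})\big|_{t=0}\quad(u\in\n).
\]
Both $\xi_{\sE_\alpha}$ and $-\xi^R_{\sE_\alpha}$ have the form
\begin{equation}\label{eq:triang}
 \partial/\partial y_\alpha+\sum_{\gamma>\alpha}P_\gamma(y)\,\partial/\partial y_\gamma .
\end{equation}

Let $\M=\oC[a_{\alpha,n}]_{n<0}\otimes\oC[a^*_{\alpha,n}]_{n\leq0}$, with $\alpha>0$, be the $\beta\gamma$-system. Its fields are $a_\alpha(z)=\sum a_{\alpha,n}z^{-n-1}$ and $a^*_\alpha(z)=\sum a^*_{\alpha,n}z^{-n}$, and $[a_{\alpha,m},a^*_{\gamma,n}]=\delta_{\alpha\gamma}\delta_{m+n,0}$. The modes $a_{\alpha,n}$ and $a^*_{\alpha,n}$ have degree $-n$ and weights $\alpha$ and $-\alpha$. We put $a_i^*=a^*_{\alpha_i}$. For a vector field $\xi=\sum P_\alpha(y)\partial/\partial y_\alpha$, let $\xi(z)$ be the field of the state $\sum P_\alpha(a^*_0)a_{\alpha,-1}\vac$.

For $\kappa>0$, let $b_i(z)$ be bosons with $b_i(z)b_j(w)\sim\kappa c_{ij}/(z-w)^2$. Let $\pi_\mu$ be their Fock module with $b_{i,0}=(\alpha_i,\mu)$, and put $W^\kappa_\mu=\M\otimes\pi_\mu$. The following facts are due to Feigin and Frenkel; see \cite[Theorem~5.1 and Sections~5,~8]{Fr}.
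\begin{itemize}
\item[(W1)] There are constants $c_i$, independent of $\kappa$, such that
\begin{align*}
 \sE_\alpha(z)&=\xi_{\sE_\alpha}(z),\qquad \sH_i(z)=\xi_{\sH_i}(z)+b_i(z),\\
 \sF_i(z)&=\xi_{\sF_i}(z)+(c_i+\kappa)\,\partial a_i^*(z)+a_i^*(z)b_i(z)
\end{align*}
define an action of $\ga$ of level $\kappa-h$ on $W^\kappa_\mu$.
\item[(W2)] The Sugawara operator $L_0$ acts on $W^\kappa_\mu$ as the degree plus
\[
 \Delta^\kappa_\mu=(\mu,\mu+2\rho)/2\kappa .
\]
\item[(W3)] The fields $\xi^R_u(z)$ define an action of $\n[t,t^{-1}]$ on $\M$. The residue of $\xi^R_{\sE_i}(z)\,{:}\exp(-\kappa^{-1}\!\int b_i(z)dz){:}$ annihilates the states of the currents in~(W1).
\end{itemize}

\section{Screening operators}\label{sec:screenings}

On $V_p(\nu)$, let $e_i=\Res X_i(z)$, and let $h_i$ act on the summand $\beta$ by $(\alpha_i,\beta)$. Equivalently, $V_p(\nu)$ is the space $V_p$ with $e_i=\Res z^{(\alpha_i,\nu)}X_i(z)$. These are the operators of~\cite{FT}.

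Now take $\kappa=1/p$ and $b_i=-J_i/\sqrt p$. Then
\[
 \WW_p=\M\otimes V_p=\bigoplus_{\beta\in\Gamma^\vee}W^{1/p}_{-\beta}
\]
is a $\ga$-module, on which $L_0$ is $D$ plus the degree in $\M$. By~(W3), the operators
\[
 S_i=\Res\,\xi^R_{\sE_i}(z)X_i(z)
\]
commute with $\ga$. So do the $h_i$. From now on, the \emph{weight} of a vector in a $\ga$-module means its weight for $\h\subset\ga$. Let $\WW_p[\mu,\Delta]$ be the subspace of weight $\mu$ on which $L_0=\Delta$. It is finite-dimensional.

\begin{Prop}
The operators $e_i,h_i$ define an action of $B$ on $V_p(\nu)$. The operators $S_i,h_i$ define an action of $B$ on $\WW_p$.
\end{Prop}

\begin{proof}
We check the Serre relations by a degree count, as in~\cite{FT}. Let $i\neq j$ and $\gamma=(1-c_{ij})\alpha_i+\alpha_j$. Then $(\gamma,\gamma-2\rho)=0$, so $D\geq0$ on $\Fock_{\sqrt p\gamma}$. The operator $(\ad e_i)^{1-c_{ij}}e_j$ is the residue of the field of a state in $\Fock_{\sqrt p\gamma}$ with $D=c_{ij}-1<0$. Hence it is zero.

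Similarly, $(\ad S_i)^{1-c_{ij}}S_j$ comes from a state in $\M\otimes\Fock_{\sqrt p\gamma}$ with $L_0=1$. Its $\M$-components have weight $\gamma$ and are obtained from $\vac$ by negative modes of the fields $\xi_u^R(z)$. Since $\gamma$ is not a root, at least two such modes are needed. This forces $L_0\geq2$, so the state is zero.

The two actions of $\bb$ preserve the finite-dimensional eigenspaces of $D+(\beta,\nu+\rho)$ and the spaces $\WW_p[\mu,\Delta]$, respectively. Hence they integrate to $B$.
\end{proof}

Multiplying the $e_i$ by nonzero constants amounts to conjugation by an element of the maximal torus, so we ignore such constants. Formulas \eqref{eq:V} and~\eqref{eq:X} then give
\begin{equation}\label{eq:twist}
 V_p(\nu)\otimes\oC_\mu\cong V_p(\nu-p\mu).
\end{equation}

\section{Cohomology of the bundles}\label{sec:cohom}

\begin{Thm}\label{thm:main}
Let $p\geq1$ and $\nu\in\Gamma^\vee$.
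\begin{enumerate}
\item If $(\nu,\alpha_i)\geq-1$ for all $i$, then $H^n(V_p(\nu))=0$ for $n>0$.
\item If $(\nu,\alpha_i)\leq p-1$ for all $i$, then evaluation at any point of $G/B$ is injective on $H^0(V_p(\nu))$.
\end{enumerate}
\end{Thm}

Each $\modV_\lambda$ is a direct summand of a $B$-module $V_p(\nu)$ with $\nu$ as in~\eqref{eq:lambda}. So the theorem contains~\eqref{eq:FT}.

\begin{Rem}
In the notation of~\cite{FT}, $\nu=\sum(s_j-1)\omega_j$ with $1\leq s_j\leq p$. This is also the normalization of~\cite{Su}. The opposite sign printed in \cite[Section~2]{FT} has to be corrected. Indeed, for $\mathfrak{sl}_2$ and $\nu=-2\omega_1$, the lowest graded piece of the part $\beta\in\Gamma$ is $\oC_{\alpha_1}$, which has nonzero $H^1$.
\end{Rem}

\subsection{Coinvariants}
Let $\fa=t^{-1}\n[t^{-1}]\subset\ga$, and write $\overline M=M/\fa M$. Suppose that $M$ is a $\ga$-module of level $\kappa-h$ on which $\h$ acts semisimply and $L_0$ acts locally finitely. Both act on $\overline M$. Let $T_\nu M$ be the direct summand of $\overline M$ that has weight $\nu$ and generalized $L_0$-eigenvalue $\Delta^\kappa_\nu$.

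\begin{Lemma}\label{lem:top}
The module $\M$ is free over $U(\fa)$. If $\nu+\rho$ is dominant, then $T_\nu W^\kappa_\mu$ is one-dimensional for $\mu=\nu$ and is zero for $\mu\neq\nu$.
\end{Lemma}

\begin{proof}
Filter $\M$ by the polynomial degree in the variables $a_{\gamma,m}$. By~\eqref{eq:triang}, the leading term of $\sE_{\alpha,n}$, $n<0$, is multiplication by $a_{\alpha,n}$ plus a $\oC[a^*]$-linear combination of the $a_{\gamma,m}$ with $\gamma>\alpha$. This is a triangular change of variables, so $\M=U(\fa)\otimes\oC[a^*]$.

It follows that $\overline{W^\kappa_\mu}\cong\oC[a^*]\otimes\pi_\mu$ as a graded space. The weight $\nu$ occurs in it only if $\eta=\mu-\nu$ is a sum of positive roots. If such an $\eta$ is nonzero, then
\[
 2\kappa(\Delta^\kappa_\mu-\Delta^\kappa_\nu)=2(\nu+\rho,\eta)+(\eta,\eta)>0 ,
\]
so $\Delta^\kappa_\nu$ is not an eigenvalue of $L_0$, by~(W2). If $\eta=0$, only the highest vector has the required weight and eigenvalue.
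\end{proof}

\begin{Lemma}\label{lem:right}
Let $M$ be a rational $B$-module with a commuting action of $\fa$, free over $U(\fa)$. Suppose that $H^j(M)=0$ for $j>n$. Then $H^j(\overline M)=0$ for $j>n$, and $H^n(\overline M)=\overline{H^n(M)}$.
\end{Lemma}

\begin{proof}
By freeness, the Chevalley complex $C_k=\Lambda^k\fa\otimes M$ is a resolution of $\overline M$. Each $C_k$ is a direct sum of copies of the $B$-module $M$. Split the resolution into exact sequences $0\to Z_{k+1}\to C_k\to Z_k\to0$ with $Z_0=\overline M$. For $j>n$ we obtain
\[
 H^j(Z_k)\hookrightarrow H^{j+1}(Z_{k+1})\hookrightarrow H^{j+2}(Z_{k+2})\hookrightarrow\cdots ,
\]
and these spaces are eventually zero. Thus $H^j(Z_k)=0$ for $j>n$. Every map $H^n(C_k)\to H^n(Z_k)$ is therefore onto, and so the sequence $\fa\otimes H^n(M)\to H^n(M)\to H^n(\overline M)\to0$ is exact.
\end{proof}

\subsection{The bundle with fiber $\WW_p$}
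In this subsection we fix $p$ and assume Theorem~\ref{thm:main}(1) for this $p$ and $\g=\mathfrak{sl}_2$. In the conclusions, $\g$ is arbitrary.

\begin{Lemma}\label{lem:rank1}
We have $H^1(P_i/B,V_p(\nu))=0$ if $(\nu,\alpha_i)\geq-1$, and $H^0(P_i/B,V_p(\nu))=0$ if $(\nu,\alpha_i)\leq-1$.
\end{Lemma}

\begin{proof}
Put $m=(\nu,\alpha_i)$. Split off the oscillators orthogonal to $\alpha_i$, and divide $\Gamma^\vee$ into $\alpha_i$-strings. The cocycle factors can be scaled away along each string. As a $B_i$-module, $V_p(\nu)$ then becomes a direct sum of copies of the even and odd parts of the module $V_p(m\omega_1)$ for $\mathfrak{sl}_2$. So we may take $\g=\mathfrak{sl}_2$, and the first claim is our assumption.

Write $Y_1(z)=\sum Y^{(k)}z^k$. Up to a nonzero scalar, $e_1$ maps the summand $r\omega_1$ of $V_p(m\omega_1)$ to the summand $(r+2)\omega_1$ by $Y^{(-pr-m-1)}$. The oscillator space has a nondegenerate bilinear form for which the transpose of $J_{1,n}$ is $-J_{1,-n}$. The transpose of $Y^{(k)}$ is then $Y^{(-k)}$. Hence the graded dual satisfies
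\[
 V_p(m\omega_1)^*\otimes\oC_{\alpha_1}\cong V_p\bigl((-2-m)\omega_1\bigr).
\]
The second claim now follows from the first by Serre duality, applied to each finite-dimensional graded piece.
\end{proof}

\begin{Lemma}\label{lem:integrable}
Fix $\mu$, $\Delta$ and $i$. For all large $r$, all the cohomology of $\WW_p[\mu-r\alpha_i,\Delta]$ vanishes.
\end{Lemma}

\begin{proof}
Put $y=a^*_{i,0}$ and write $\M=\oC[y]\otimes\M'$, where $\M'$ is generated by the other variables. Let $Z_s\subset\M'\otimes V_p$ be the subspace of weight $\mu+s\alpha_i$ with $L_0=\Delta$. The space $Z=\bigoplus_{s\in\oZ}Z_s$ is finite-dimensional. Indeed, $\Delta$ leaves finitely many choices for $\beta$ and for the monomial in the variables of positive degree. The weight modulo $\alpha_i$ then bounds the exponents of the $a^*_{\alpha,0}$ with $\alpha\neq\alpha_i$.

Take $r$ so large that $r+s\geq0$ whenever $Z_s\neq0$. The maps
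\[
 v\mapsto \frac{y^{r+s}}{(r+s)!}\,v,\qquad v\in Z_s,
\]
identify $Z$ with $\WW_p[\mu-r\alpha_i,\Delta]$.

Filter this space by the height of the weight in $\M'$. By~\eqref{eq:triang}, $\xi^R_{\sE_i}(z)$ is the sum of $-z^{-1}\partial/\partial y$ and of terms of weight $\alpha_i$ that do not contain $\partial/\partial y$. These other terms strictly raise the height in $\M'$. So the filtration is stable under $B_i$, and $S_i$ acts on $\gr Z$ as $-\Res z^{-1}X_i(z)$.

Thus $\gr Z$ is a direct summand of the $B_i$-module $\M'\otimes V_p(-\rho)$, with trivial action on $\M'$. By Lemma~\ref{lem:rank1}, it has no cohomology on $P_i/B$. The same then holds for $Z$, and (B2) applies.
\end{proof}

\begin{Prop}\label{prop:wak}
The $B$-module $\WW_p$ is acyclic.
\end{Prop}

\begin{proof}
Suppose that $\mathcal H=H^n(\WW_p)$ is nonzero, with $n$ maximal. We must show that $n=0$. Since $\ga$ commutes with $B$, it acts on $\mathcal H=\bigoplus H^n(\WW_p[\mu,\Delta])$. The Sugawara formula for $L_0$ remains valid in $\mathcal H$, because it is a finite sum on each $\WW_p[\mu,\Delta]$.

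The eigenvalues $\Delta$ form a discrete set bounded below, and for each $\Delta$ the heights of the weights are bounded above. Choose a nonzero $v\in H^n(\WW_p[\mu,\Delta])$ with $\Delta$ minimal and then with $\mu$ of maximal height. It is annihilated by $\n$ and by $t\g[t]$, so $\Delta=\Delta^{1/p}_\mu$. By Lemma~\ref{lem:integrable}, it is annihilated by a power of each $\sF_{i,0}$, so $\mu$ is dominant. Since $\Delta$ is minimal, $v\notin\fa\mathcal H$. Lemma~\ref{lem:right} now gives
\[
 H^n(T_\mu\WW_p)=T_\mu\mathcal H\neq0 .
\]
By Lemma~\ref{lem:top}, $T_\mu\WW_p$ is one-dimensional and comes from the summand $\beta=-\mu$. So it is the $B$-module $\oC_{-\mu}$, and $n=0$ by~(B1).
\end{proof}

\subsection{From $p$ to $p+1$}
Put $\kappa=1/p$. On $\WW_p\otimes V_1$, let $\ga$ act diagonally, with level $\kappa+1-h$, and let $B$ act on the first factor only. The two actions commute. The bosons $b_i'=b_i+\sH_i^\circ$ have parameter $\kappa+1$.

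\begin{Lemma}\label{lem:gauge}
There is a linear automorphism of $\WW_p\otimes V_1$ that commutes with the $h_i$ and conjugates the diagonal currents and the screenings into
\begin{equation}\label{eq:gauge}
\begin{aligned}
 \sE_\alpha(z)&=\xi_{\sE_\alpha}(z),\qquad \sH_i(z)=\xi_{\sH_i}(z)+b'_i(z),\\
 \sF_i(z)&=\xi_{\sF_i}(z)+(c_i+\kappa+1)\,\partial a_i^*(z)+a_i^*(z)b'_i(z)+\sF_i^\circ(z),\\
 S_i&=\Res\bigl(\sE_i^\circ(z)+\xi^R_{\sE_i}(z)\bigr)X_i(z).
\end{aligned}
\end{equation}
\end{Lemma}

\begin{proof}
Let $A=\Res\sum_{\alpha>0}a^*_\alpha(z)\sE^\circ_\alpha(z)$. It preserves the total degree and raises the weight in $V_1$, so it is locally nilpotent. We conjugate by $e^A$. This fixes $a^*_\alpha(z)$ and all operators on $V_p$, and it takes the field of a state $v$ to the field of $e^Av$. For a polynomial $P$ in the $a^*_{\alpha,0}$ and for $u\in\g$, we have
\begin{align*}
 A\,P\,a_{\alpha,-1}\vac&=-P\,\sE^\circ_{\alpha,-1}\vac,\\
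 A\,P\,u^\circ_{-1}\vac&=\sum_\alpha P\,a^*_{\alpha,0}\,[\sE_\alpha,u]^\circ_{-1}\vac+\sum_\alpha(\sE_\alpha,u)\,P\,a^*_{\alpha,-1}\vac .
\end{align*}
The last sum is annihilated by $A$ and is zero for $u\in\bb$. Since $[\n,\sF_i]\subset\bb$, its only effect on the fields in question is to add $\partial a_i^*(z)$ to $\sF_i(z)$.

Without that sum, these are the formulas for $\ad\mathbf y$ acting on the operators $P(y)\partial/\partial y_\alpha$ and $P(y)u$. It therefore remains to conjugate such operators by $e^{\mathbf y}=x^{-1}$. By the definition of the vector fields, $x^{-1}\xi_u(x)=-(x^{-1}ux)_\n$ and $x^{-1}\xi^R_u(x)=u$, where subscripts denote components in $\g=\n\oplus\bb_-$. Hence
\[
 x^{-1}\circ(\xi_u+u)\circ x=\xi_u+(x^{-1}ux)_{\bb_-},\qquad
 x^{-1}\circ\xi^R_u\circ x=\xi^R_u+u .
\]
For $u=\sE_\alpha$, $\sH_i$ and $\sF_i$, the element $(x^{-1}ux)_{\bb_-}$ equals $0$, $\sH_i$ and $\sF_i+y_{\alpha_i}\sH_i$, respectively. Together with~(W1), this gives~\eqref{eq:gauge}.
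\end{proof}

\begin{Prop}\label{prop:shift}
The module $\WW_p\otimes V_1$ is free over $U(\fa)$. If $\nu+\rho$ is dominant, then there is an isomorphism of $B$-modules
\[
 T_\nu(\WW_p\otimes V_1)\cong V_{p+1}(\nu).
\]
\end{Prop}

\begin{proof}
We use the realization~\eqref{eq:gauge}. In it, $\fa$ acts on $\M$ alone, so freeness follows from Lemma~\ref{lem:top}.

The subspace on which $b'_{i,0}=(\alpha_i,\mu)$ for all $i$ is
\[
 \M\otimes\bigoplus_{\beta\in\Gamma^\vee}\Fock_{\sqrt p\,\beta}\otimes\Fock_{\beta+\mu}.
\]
The terms $\sF_i^\circ(z)$ and $\xi^R_{\sE_i}(z)X_i(z)$ in~\eqref{eq:gauge} lower $\mu$ by $\alpha_i$. All other terms preserve $\mu$. So the filtration by the height of $\mu$ is stable under $\ga$ and $B$, and these two terms disappear in the associated graded module. What remains of the currents is (W1) with parameter $\kappa+1$.

The bosons $J_i'=(\sqrt p\,J_i+\sH_i^\circ)/\sqrt{p+1}$ have the same commutation relations as the $J_i$, and they commute with the $b'_j$. Their momentum on $\Fock_{\sqrt p\,\beta}\otimes\Fock_{\beta+\mu}$ is $\sqrt{p+1}\,\beta+\mu/\sqrt{p+1}$. By~\eqref{eq:X}, the product $\sE_i^\circ(z)X_i(z)$ is $\epsilon(\alpha_i,\mu)$ times the vertex operator of $V_{p+1}(\mu)$ built from $J'_i$. Therefore
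\begin{equation}\label{eq:gr}
 \gr(\WW_p\otimes V_1)\cong\bigoplus_{\mu\in\Gamma^\vee}W^{\kappa+1}_\mu\otimes V_{p+1}(\mu),
\end{equation}
where $\ga$ acts on the first factors and $B$ on the second.

Since $\fa$ preserves $\mu$, taking coinvariants commutes with $\gr$. The joint eigenspaces of $\h$ and of the total degree $L_0\otimes1+1\otimes L_0$ are finite-dimensional. They are stable under $B$ and under the diagonal Sugawara operator. Hence $T_\nu$ is defined and also commutes with $\gr$. By Lemma~\ref{lem:top}, applying $T_\nu$ to~\eqref{eq:gr} leaves only $V_{p+1}(\nu)$. Thus the filtration of $T_\nu(\WW_p\otimes V_1)$ has a single nonzero step, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) We use induction on $p$, for all $\g$ at once. The module $V_1$ is a $G$-module, and $V_1(\nu)\cong V_1\otimes\oC_{-\nu}$ by~\eqref{eq:twist}. So the case $p=1$ is~(B1).

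Assume the claim for $p$. By Proposition~\ref{prop:wak}, $\WW_p$ is acyclic. So is $\WW_p\otimes V_1$, because $B$ acts on the first factor only. By Lemma~\ref{lem:right}, $\overline{\WW_p\otimes V_1}$ is acyclic. By Proposition~\ref{prop:shift}, it has $V_{p+1}(\nu)$ as a direct summand whenever $\nu+\rho$ is dominant. This proves the claim for $p+1$.

(2) Lemma~\ref{lem:rank1} is now available for every $p$. Let $s$ be a global section that vanishes at a point. Consider the fiber of $G/B\to G/P_i$ through this point; by homogeneity we may take it to be $P_i/B$. By (B3) and~\eqref{eq:twist}, the restriction of $s$ to this line comes from an element of
\[
 H^0(P_i/B,V_p(\nu)\otimes\oC_{\omega_i})=H^0(P_i/B,V_p(\nu-p\omega_i)).
\]
This space is zero by Lemma~\ref{lem:rank1}, since $(\nu,\alpha_i)-p\leq-1$. So $s$ vanishes on the whole line. The subgroups $P_i$ generate $G$, so any two points of $G/B$ are joined by a chain of such lines. Hence $s=0$.
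\end{proof}

\section{Characters}\label{sec:char}

Let $L_0$ and $c$ now refer to the conformal structure of~\cite{FT}. On the summand $\beta$ of $V_p(\nu)$,
\[
 L_0-\frac c{24}=\frac1{2p}\bigl|p(\beta-\rho)+\nu+\rho\bigr|^2-\frac{\ell}{24}+\text{oscillator degree}.
\]
This differs from $D+(\beta,\nu+\rho)$ by a constant, so it commutes with $B$. Let $\mathcal R_\mu$ be the irreducible $G$-module of highest weight $\mu$, and let $W$ be the Weyl group.

\begin{Cor}
For every $p$ and every $\lambda$ as in~\eqref{eq:lambda}, we have $H^0(\xi_\lambda)=\bigoplus_\mu\mathcal R_\mu^*\otimes\mathfrak Y_{\lambda,\mu}$, where $\mu$ runs over the dominant weights in $-\omega+\Gamma$ and
\[
 \Tr_{\mathfrak Y_{\lambda,\mu}}q^{L_0-c/24}
 =\frac1{\eta(q)^\ell}\sum_{w\in W}\det(w)\,q^{\frac1{2p}|p\,w(\mu+\rho)-\nu-\rho|^2}.
\]
\end{Cor}

\begin{proof}
By Theorem~\ref{thm:main}, the character of $H^0(\xi_\lambda)$ is the Euler characteristic, which is additive in the $B$-module. By Bott's theorem, $\oC_\beta$ contributes $\det(w)[\mathcal R_\mu^*]$ if $\rho-\beta=w(\mu+\rho)$ with $\mu$ dominant, and contributes zero if $\rho-\beta$ is singular. Summing over the Fock modules in $\modV_\lambda$ gives the formula.
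\end{proof}

\section{Conclusions}

The weight $\nu$ enters the induction step only through the inequality in Lemma~\ref{lem:top}. That inequality requires $\nu+\rho$ to be dominant but does not compare it with $p$, which is why no alcove condition appears.

Feigin and Tipunin also assert, separately from their cohomology theorem, that the modules $H^0(\xi_\lambda)$ are irreducible. We make no claim about irreducibility. For $\lambda$ in the closed fundamental alcove it is treated in~\cite{LS}.

\end{document}
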